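\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Bone{{\bf 1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Ehrhart roots of odd cycles]
{A short proof that the cycle of length 127 has an Ehrhart root with large real part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Shibata found, using a Gr\"obner basis and numerical root finding,
that the symmetric edge polytope of the cycle of length 127,
a smooth Fano polytope of dimension 126,
has an Ehrhart root of real part greater than 126.
We give a proof that needs neither tool and can be checked by hand.
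The same method shows, with no numerical work,
that every sufficiently long odd cycle gives a root
whose real part exceeds the dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $d=2n+1\geq 3$, let $e_1,\ldots,e_d$ be the unit vectors of $\RR^d$,
and put $e_{d+1}=e_1$.
The cycle of length $d$ has the {\em symmetric edge polytope}
$$
P_d={\rm Conv}\{\pm(e_\ell-e_{\ell+1}) \mid 1\le \ell\le d\}.
$$
We regard $P_d$ as a polytope in the real span of the lattice
$L=\{x\in\ZZ^d \mid \sum x_\ell=0\}$, and write
$E_d(m)=|mP_d\cap L|$ for its {\em Ehrhart polynomial}.
A polytope with the origin in its interior is {\em smooth Fano}
if the vertices of each facet form a basis of the lattice.
Such a polytope is Gorenstein Fano (reflexive).
The following fact is known \cite{Higa1, five};
a proof is included in Section 1.

\begin{Proposition}
For odd $d$, the polytope $P_d$ is smooth Fano of dimension $d-1$.
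\end{Proposition}

Ohsugi and Shibata \cite{OS} showed that $E_{127}$ has a root
of real part greater than $126=\dim P_{127}$,
which refutes conjectures of \cite{BDDPS, five}.
They determine a Gr\"obner basis of the toric ideal,
count the faces of the resulting triangulation,
and then approximate the roots of a polynomial of degree 126 by computer.

We prove their theorem as follows.
In Section 1, we read off $E_d$ from its symmetry and from its first $n+1$ values,
which are those of a cross-polytope.
The result is a single sum whose terms, taken from the top,
soon decay factorially when the argument is large.
In Section 2, we use the top seventeen terms to show that
$|E_{127}(\mu)|<|E_{127}(\mu-1)|$ at one point $\mu$ with $\re(\mu)=126.5$.
This inequality forces the required root, so no equation has to be solved.
As a supplement, we let $d\to\infty$ in the same sum
and obtain roots whose real parts grow like $d^{3/2}$.

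\section{Lattice points and Ehrhart polynomials}

Let $\pi$ be the linear map on $\RR^d$ with $\pi(e_\ell)=e_\ell-e_{\ell+1}$.
Its kernel is spanned by $\Bone=(1,\ldots,1)$, and $\pi(\ZZ^d)=L$.
Writing $\|a\|=\sum|a_\ell|$, we have
$mP_d=\{\pi(a) \mid a\in\RR^d,\ \|a\|\le m\}$.

\begin{proof}[Proof of the Proposition]
By this description, $P_d$ has dimension $d-1$ and contains the origin in its interior,
and its polar is identified with $\{y\in[-1,1]^d \mid \sum y_\ell=0\}$.
A vertex $y$ of the polar lies on an edge of the cube.
So $2n$ of its coordinates are $\pm1$, and the remaining one,
being an even integer, is $0$.
The corresponding facet of $P_d$ has the $2n$ vertices
$y_\ell\,\pi(e_\ell)$ with $y_\ell\neq0$, and these form a basis of $L$.
\end{proof}

The Ehrhart polynomial $E$ of a reflexive polytope of dimension $D$
has degree $D$ and satisfies $E(-1-m)=(-1)^DE(m)$; see \cite{Hibi}.
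Hence
\begin{equation}
\label{sym}
E_d(-1-m)=E_d(m).
\end{equation}

\begin{Lemma}
\label{cross}
For integers $0\le m\le n$, we have
$E_d(m)=|\{a\in\ZZ^d \mid \|a\|\le m\}|$.
\end{Lemma}

\begin{proof}
A lattice point of $mP_d$ is $\pi(a)$, where $a\in\ZZ^d$ and
$\|a-t\Bone\|\le m$ for some $t\in\RR$.
We may take $t\in\ZZ$, because $\sum|a_\ell-t|$ is smallest
when $t$ is the median of the $a_\ell$.
Thus $\pi$ maps the set in the statement onto $mP_d\cap L$.
It is injective there, since distinct $a,b\in\ZZ^d$ with $\pi(a)=\pi(b)$
satisfy $\|a-b\|\ge d>2m$.
\end{proof}

\begin{Theorem}
\label{formula}
We have
$$
E_d(m)=\sum_{j=0}^{n}c_j\binom{m+j}{2j},
\qquad\text{where}\quad c_j=4^j\binom{d/2}{j}.
$$
\end{Theorem}

\begin{proof}
By \eqref{sym}, $E_d(m)$ is a polynomial of degree $n$ in $m(m+1)$.
Since
$\binom{m+j}{2j}=\frac{1}{(2j)!}\prod_{\ell=1}^{j}\bigl(m(m+1)-\ell(\ell-1)\bigr)$
has degree $j$ in $m(m+1)$,
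an expansion of the stated form holds with some constants $c_j$.
Put $w=t/(1-t)^2$, so that
$(1-t)\sum_{m\ge0}\binom{m+j}{2j}t^m=w^j$.
By Lemma \ref{cross}, modulo $t^{n+1}$,
$$
\sum_{j=0}^n c_jw^j
=(1-t)\sum_{m\ge0}E_d(m)t^m
\equiv\sum_{a\in\ZZ^d}t^{\|a\|}
=\left(\frac{1+t}{1-t}\right)^{d}
=(1+4w)^{d/2}.
$$
As $w=t+O(t^2)$, the coefficients of $1,w,\ldots,w^n$ on the two sides agree.
\end{proof}

\begin{Remark}
Theorem \ref{formula} expresses a known polynomial in a convenient basis.
Other expressions are in \cite{CS, OS, OT, WY}.
The closest argument is that of Wang and Yu \cite[Section 4]{WY}.
They also view $P_d$ as a projected cross-polytope, polar to a slice of the cube,
and they determine its $h$-vector from symmetry
and the numbers of low-dimensional faces.
\end{Remark}

\section{Roots with large real part}

The two conjectures in question are the following.

\begin{Conjecture}[\cite{BDDPS}]
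\label{strip}
If $\alpha$ is an Ehrhart root of a lattice polytope of dimension $D$,
then $-D\le\re(\alpha)\le D-1$.
\end{Conjecture}

\begin{Conjecture}[\cite{five}]
\label{half}
If $\alpha$ is an Ehrhart root of a Gorenstein Fano polytope of dimension $D$,
then $-D/2\le\re(\alpha)\le D/2-1$.
\end{Conjecture}

We first reverse the sum in Theorem \ref{formula},
in such a way that one sequence gives both $E_d(\mu)$ and $E_d(\mu-1)$.
For $\mu\in\CC\setminus\ZZ$, put $u_0=1$ and
\begin{equation}
\label{rho}
u_k=\rho_k u_{k-1},\qquad
\rho_k=\frac{(n+1-k)^2\,(d-2k)}{(2k+1)\bigl(\mu^2-(n-k)^2\bigr)}
\qquad(1\le k\le n).
\end{equation}

\begin{Lemma}
\label{reverse}
There is a number $U\neq0$, depending on $d$ and $\mu$, such that
$$
E_d(\mu)=U\sum_{k=0}^n(\mu+n-k)\,u_k,
\qquad
E_d(\mu-1)=U\sum_{k=0}^n(\mu-n+k)\,u_k.
$$
\end{Lemma}

\begin{proof}
Let $U_j=\frac{c_j}{\mu+j}\binom{\mu+j}{2j}\neq 0$.
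Theorem \ref{formula} gives
$E_d(\mu)=\sum_j(\mu+j)U_j$ and $E_d(\mu-1)=\sum_j(\mu-j)U_j$.
Moreover,
$$
\frac{U_{j-1}}{U_j}
=\frac{j}{2(d+2-2j)}\cdot\frac{2j(2j-1)}{\mu^2-(j-1)^2}
=\rho_{n+1-j}.
$$
Hence $U_{n-k}=U_nu_k$, and we take $U=U_n$.
\end{proof}

\begin{Theorem}[Ohsugi--Shibata \cite{OS}]
\label{main}
The polynomial $E_{127}$ has a root $\alpha$ with
$\re(\alpha)>126=\dim P_{127}$.
In particular, the smooth Fano polytope $P_{127}$ violates both inequalities
in each of Conjectures \ref{strip} and \ref{half}.
\end{Theorem}

\begin{proof}
The second assertion follows from the first,
since $-1-\alpha$ is also a root by \eqref{sym}.
Let $\mu=126.5+172.5\,i$.
If every root $\alpha$ had $\re(\alpha)\le126$,
then $|\mu-\alpha|\ge|\mu-1-\alpha|$ for each of them.
Taking the product over the roots, we see that it suffices to prove
\begin{equation}
\label{goal}
|E_{127}(\mu)|<|E_{127}(\mu-1)|.
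\end{equation}

Here $n=63$ and $\mu^2=-13754+43642.5\,i$, so that
$$
\rho_k=\frac{(64-k)^2\,(127-2k)}{(2k+1)\bigl(-13754-(63-k)^2+43642.5\,i\bigr)}.
$$
We run the recursion \eqref{rho} to five decimal places.
That is, we put $v_0=10^5$ and let $v_k$ be the Gaussian integer
nearest to $\rho_kv_{k-1}$:
$$
\begin{array}{|r|r|r||r|r|r|}
\hline
k & \re(v_k) & \im(v_k) & k & \re(v_k) & \im(v_k)\\
\hline
0 &  100000 &       0 &  9 &  9298 & 40886\\
1 & -131427 & -325936 & 10 & 11117 & -7384\\
2 & -510369 &  489128 & 11 & -2978 & -2144\\
3 &  880715 &  401972 & 12 &  -230 &   846\\
4 &   51107 & -980761 & 13 &   182 &   -17\\
5 & -735851 &  245267 & 14 &   -15 &   -30\\
6 &  314921 &  379061 & 15 &    -4 &     4\\
7 &  125446 & -225164 & 16 &     1 &     0\\
8 & -111753 &  -15892 & \ge17 &  0 &     0\\
\hline
\end{array}
$$
The table gives $\sum v_k=160-164\,i$ and $\sum kv_k=50223+12730\,i$, whence
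\begin{equation}
\label{sums}
\begin{aligned}
\Bigl|\sum(\mu+63-k)\,v_k\Bigr|&=|8387-16208\,i|<19000,\\
\Bigl|\sum(\mu-63+k)\,v_k\Bigr|&=|88673+29916\,i|>88000.
\end{aligned}
\end{equation}

It remains to bound the errors $\varepsilon_k=|10^5u_k-v_k|$.
Each rounding moves a number by less than $0.71$, and
$(2k+1)|\rho_k|\le 63^2\cdot125/|\mu|^2<11$.
Thus $\varepsilon_0=0$ and
$$
\varepsilon_k\le\frac{11}{2k+1}\,\varepsilon_{k-1}+0.71.
$$
So $\varepsilon_1,\ldots,\varepsilon_5$ are at most
$0.71$, $2.3$, $4.4$, $6.1$, $6.9$,
and then $\varepsilon_k<7$ for all $k$ by induction.
For $k\ge18$ no rounding occurs, so $\varepsilon_k\le\varepsilon_{k-1}/2$.
Therefore $\sum\varepsilon_k\le 17\cdot7+7=126$.
Since $|\mu\pm(63-k)|<260$, replacing $v_k$ by $10^5u_k$
changes each sum in \eqref{sums} by at most $260\cdot126<33000$.
By Lemma \ref{reverse},
$$
|E_{127}(\mu)|<0.52\,|U|<0.55\,|U|<|E_{127}(\mu-1)|,
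$$
which is \eqref{goal}.
\end{proof}

The table is needed only to reach the particular length 127.
The next theorem, which does not use it,
shows that $P_d$ is a counterexample to both conjectures for all large odd $d$.

\begin{Theorem}
\label{large}
There are a constant $c>0$ and roots $\alpha_d$ of $E_d$ such that
$\re(\alpha_d)/d^{3/2}\to c$ as $d\to\infty$ through odd values.
\end{Theorem}

\begin{proof}
Consider the entire function
$$
\varphi(\zeta)=\int_0^1e^{\zeta(1-s^2)}\,ds
=\sum_{k\ge0}\frac{(2\zeta)^k}{1\cdot3\cdots(2k+1)}
=1+\frac23\zeta+\frac4{15}\zeta^2+\cdots.
$$
It satisfies $|\varphi(\zeta)|\le e^{|\zeta|}$.
If it had no zero, Hadamard's factorization theorem would give
$\varphi(\zeta)=e^{2\zeta/3}$, contrary to the coefficient of $\zeta^2$.
So $\varphi$ has a zero, which is not real because the integral is positive on $\RR$.
Write this zero as $z_0^2$ with $\re(z_0)>0$.
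Choose a closed disc $K$ centered at $z_0$ and disjoint from $\RR$,
and let $R=\max_{z\in K}|z|$.

For $z\in K$, put $\mu=n^{3/2}/z$ in \eqref{rho}.
For fixed $k$, we have $\rho_k\to2z^2/(2k+1)$ uniformly on $K$ as $n\to\infty$.
Also $|\rho_k|\le4R^2/(2k+1)$ for all $k\le n$ once $n\ge2R^2$.
By dominated convergence,
$$
f_n(z):=\sum_{k=0}^n\Bigl(1+\frac{n-k}{\mu}\Bigr)u_k
\ \longrightarrow\ \varphi(z^2)
$$
uniformly on $K$.
By Hurwitz's theorem, the holomorphic functions $f_n$ have zeros $z_n\to z_0$.
By Lemma \ref{reverse}, $\alpha_d=n^{3/2}/z_n$ is a root of $E_d$,
and the assertion holds with $c=2^{-3/2}\re(1/z_0)$.
\end{proof}

\begin{Remark}
The comparison of moduli that leads to \eqref{goal} is classical;
it underlies Schur's stability test \cite{Schur}.
Higashitani \cite{Higa2} refuted Conjecture \ref{strip}
with a simplex of dimension 15,
and confirmed the position of its root by the Routh--Hurwitz criterion.
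A reflexive counterexample to Conjecture \ref{half} of dimension 10
is given in \cite{HHK}.
For the cycles of lengths $35$, $125$ and $127$,
decimal values of the largest real part are reported in \cite{OS},
the last being about $126.5726$; we do not recompute them.
We know of no earlier proof of Theorem \ref{large}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BDDPS}
M. Beck, J. A. De Loera, M. Develin, J. Pfeifle and R. P. Stanley,
Coefficients and roots of Ehrhart polynomials,
{\em Contemp. Math.} {\bf 374} (2005), 15--36.

\bibitem{CS}
J. H. Conway and N. J. A. Sloane,
Low-dimensional lattices. VII. Coordination sequences,
{\em Proc. Roy. Soc. London Ser. A} {\bf 453} (1997), 2369--2389.

\bibitem{HHK}
G. Heged\"us, A. Higashitani and A. Kasprzyk,
Ehrhart polynomial roots of reflexive polytopes,
{\em Electron. J. Combin.} {\bf 26} (2019), Paper 1.38.

\bibitem{Hibi}
T. Hibi,
Dual polytopes of rational convex polytopes,
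{\em Combinatorica} {\bf 12} (1992), 237--240.

\bibitem{Higa2}
A. Higashitani,
Counterexamples of the conjecture on roots of Ehrhart polynomials,
{\em Discrete Comput. Geom.} {\bf 47} (2012), 618--623; arXiv:1106.4633.

\bibitem{Higa1}
A. Higashitani,
Smooth Fano polytopes arising from finite directed graphs,
{\em Kyoto J. Math.} {\bf 55} (2015), 579--592.

\bibitem{five}
T. Matsui, A. Higashitani, Y. Nagazawa, H. Ohsugi and T. Hibi,
Roots of Ehrhart polynomials arising from graphs,
{\em J. Algebraic Combin.} {\bf 34} (2011), 721--749; arXiv:1003.5444.

\bibitem{OS}
H. Ohsugi and K. Shibata,
Smooth Fano polytopes whose Ehrhart polynomial has a root with large real part,
{\em Discrete Comput. Geom.} {\bf 47} (2012), 624--628; arXiv:1109.0791.

\bibitem{OT}
H. Ohsugi and A. Tsuchiya,
The $h^*$-polynomials of locally anti-blocking lattice polytopes
and their $\gamma$-positivity,
{\em Discrete Comput. Geom.} {\bf 66} (2021), 701--722; arXiv:1906.04719.

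\bibitem{Schur}
I. Schur,
\"Uber algebraische Gleichungen, die nur Wurzeln mit negativen Realteilen besitzen,
{\em Z. Angew. Math. Mech.} {\bf 1} (1921), 307--311.

\bibitem{WY}
C. Wang and J. Yu,
Toric $h$-vectors and Chow Betti numbers of dual hypersimplices,
arXiv:1707.04581.

\end{thebibliography}

\end{document}
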